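\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\gsub}[1]{\partial_G\phi(#1)}
\newcommand{\Vol}{\mathrm{Vol}}

\title[H\"older regularity for generated Jacobian equations]{A short proof of local H\"older regularity for generated Jacobian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeong extended Loeper's interior $C^{1,\sigma}$ and $C^1$ regularity theorem from optimal transport to generated Jacobian equations satisfying (G3s). We give a short proof, based on the fact that (G3s) makes an exponential of the generating function convex in the slope. The method also improves the H\"older exponent. The earlier proof takes as known that local supporting functions are global. We make this hypothesis explicit, prove it when the graph of the solution is admissible for every target point, and show that in Jeong's generality it does not follow from $G$-convexity alone.
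\end{abstract}

\maketitle

\section{Introduction}

A generated Jacobian equation is an equation of the form
\begin{equation}
\label{GJE}\tag{GJE}
\det D_x\big(T(x,D\phi(x),\phi(x))\big)=\psi(x,D\phi(x),\phi(x)),
\end{equation}
where $T=T(x,p,u)$ is found from a generating function $G$ by solving $D_xG(x,T,V)=p$ and $G(x,T,V)=u$. Trudinger \cite{Tru14} introduced this class to treat near field optics together with optimal transport, which is the case $G=-c(x,y)-v$. We consider weak solutions that carry a source measure $\mu$ to a target measure $\nu$.

Suppose that $G$ satisfies the strong form (G3s) of the condition of Ma, Trudinger and Wang \cite{MTW05}, and that $\nu$ is comparable to Lebesgue measure. Jeong's theorem \cite[Theorem 2.14]{Jeo21} states that $\phi$ is $C^1$ if $\mu(B_r)=o(r^{n-1})$, and $C^{1,\sigma}$ if $\mu(B_r)=O(r^{n-1+\rho})$. It extends a theorem of Loeper \cite{Loe09}. Our aim is a short proof of it.

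We keep Loeper's plan: if two nearby supporting functions have very different slopes, then the image of a small ball contains a tube of large volume. The simplification comes from the way (G3s) is used. Let $g_p$ be the $G$-affine function with slope $p$ through a fixed point $(z,u)$. For large $K$ and $x$ near $z$,
\[
p\longmapsto e^{Kg_p(x)}\quad\text{is convex, with Hessian at least }\alpha|x-z|^2I .
\]
This is one application of Taylor's formula, and it replaces Lemmas 3.1--3.3 of \cite{Jeo21}. We also center the argument at a contact point, instead of a point where two supports cross, and we build the tube from convex combinations. The estimates at the crossing point and the study of tubes near the boundary of the target are then not needed. Both parts of the theorem follow from one inequality, Lemma \ref{estimate}.

One hypothesis needs care. The proof in \cite{Jeo21} relies on its Proposition 2.9, which says that local supporting functions are global. That proposition is not proved there. It is taken from Guillen and Kitagawa \cite{GK17}, who work under conditions (unif) and (nice), with the comment that their argument extends to the weaker conditions (unifw) and (nicew). In that generality the proposition is false (Remark \ref{example}). We therefore state the property as a hypothesis, \eqref{Glob}, and prove it in Lemma \ref{loctoglob} under a condition that follows from (unif) and (nice). Thus we obtain everything that \cite{Jeo21} deduces from its Proposition 2.9, and we need no outside result in the setting of (unif) and (nice). \emph{We do not prove that \eqref{Glob} holds for all solutions under \textup{(unifw)} and \textup{(nicew)} alone, and in this respect we fall short of the literal statement in \cite{Jeo21}.} However, \eqref{Glob} is necessary for the conclusion, so it excludes no solution for which that statement is true.

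We close with related work. Loeper's argument was refined by Kim and McCann \cite{KM10}, and a recent version up to the boundary is in \cite{HW26}. A form of Loeper's inequality without cubic remainder, which is the closest relative of our Lemma \ref{convex}, is due to Trudinger \cite{Tru21} and to Loeper and Trudinger \cite[Theorem 2.2]{LT25}. The two devices in the proof of that lemma, Finsler's lemma on quadratic forms and convexification by an exponential, are classical. Lemma \ref{loctoglob} is a variant of the sliding arguments in \cite{TW09,LT25}. Liu \cite{Liu09} found the sharp exponent for $L^p$ densities by studying the shape of sections, and Rankin \cite{Ran22} extended this to \eqref{GJE} using Alexandrov type estimates. Liu's idea that sections are thin is behind Remark \ref{sharper}.

\section{Setting of the problem}

\subsection{Conditions on the generating function}\label{conditions}
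These are the conditions of \cite{Jeo21}. The sets $X,Y\subset\R^n$ are compact domains, that is, closures of bounded connected open sets. A $C^k$ function on such a set is the restriction of a $C^k$ function on a neighborhood. We assume
\[
G\in C^4(X\times Y\times\R),\qquad D_vG<0,
\]
and $H\in C^4(X\times Y\times \R)$ is the inverse of $G$ in the last variable: $G(x,y,H(x,y,u))=u$. Put
\[
P(x,y,u)=D_xG(x,y,H(x,y,u)),\qquad Q(x,y,v)=-\frac{D_yG}{D_vG}(x,y,v).
\]
The structural conditions are imposed only on a set $\g\subset X\times Y\times\R$. We assume that $\h=\{(x,y,u):(x,y,H(x,y,u))\in\g\}$ is relatively open, so that $\g$ is too. We write $\h_{x,u}\subset Y$ and $\g_{y,v}\subset X$ for the slices.

\begin{flushleft}
\begin{tabular}{rl}
($G$-twist) & $P(x,\cdot,u)$ is injective on $\h_{x,u}$.\\
($G^*$-twist) & $Q(\cdot,y,v)$ is injective on $\g_{y,v}$.\\
($G$-nondeg) & $E=D_yP$ is invertible on $\h$.\\
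(vDomConv) & $\h^*_{x,u}=P(x,\h_{x,u},u)$ is convex.\\
(hDomConv) & $Q(\g_{y,v},y,v)$ is convex.\\
(unifw) & There are continuous $a,b:X\times Y\to\R$ such that\\
 & $(x,y,u)\in\h$ whenever $a(x,y)\le u\le b(x,y)$.
\end{tabular}
\end{flushleft}

The inverses of $P(x,\cdot,u)$ and $Q(\cdot,y,v)$ are the exponential maps $\exp^G_{x,u}$ and $\exp^{G^*}_{y,v}$. As in \cite{Jeo21}, they are taken to be $C^3$ in all variables on their domains. When a base point $(z,u)$ is fixed, we write for $p\in\h^*_{z,u}$
\[
y_p=\exp^G_{z,u}(p),\qquad g_p(x)=G(x,y_p,H(z,y_p,u)),\qquad \A(z,p,u)=D^2g_p(z).
\]
Thus $g_p(z)=u$ and $Dg_p(z)=p$. The last condition is
\begin{equation}
\label{G3s}\tag{G3s}
D^2_{pp}\A(z,p,u)[\xi,\xi,\eta,\eta]>0\quad\text{for all nonzero }\xi\perp\eta .
\end{equation}

\subsection{$G$-convex functions}
For $\phi:X\to\R$ and $y\in Y$, let $w_y(x)=H(x,y,\phi(x))$. Since $H$ decreases in $u$, the number $\phi(x)-G(x,y,v)$ has the same sign as $v-w_y(x)$. So $G(\cdot,y,w_y(x))$ touches $\phi$ from below at $x$ exactly when $x$ maximizes $w_y$.

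\begin{Def}
The \emph{$G$-subdifferential} $\gsub{x}$ is the set of $y\in\h_{x,\phi(x)}$ such that $\phi\ge G(\cdot,y,w_y(x))$ on $X$. The function $\phi$ is \emph{$G$-convex} if $\gsub{x}\neq\emptyset$ for all $x\in X$.
\end{Def}

We always assume
\begin{equation}
\label{nicew}\tag{nicew}
a(x,y)<\phi(x)<b(x,y)\quad\text{for all }x\in X,\ y\in\gsub{x}.
\end{equation}
Then $\phi$ is bounded, so its supporting functions form an equicontinuous family and $\phi$ is continuous. Moreover, \emph{the graph of $\partial_G\phi$ is compact}. Indeed, the support inequality and the bounds $a\le\phi\le b$ pass to limits, and the latter keep the limit in $\h$.

The statement that local supports are global reads
\begin{equation}
\label{Glob}\tag{Glob}
\text{if $w_y$ has a local maximum at $x\in\mathring X$ and $y\in\h_{x,\phi(x)}$, then $y\in\gsub{x}$.}
\end{equation}
We will derive it from the admissibility condition
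\begin{equation}
\label{Adm}\tag{Adm}
(x,y,\phi(x))\in\h\quad\text{for all }x\in X,\ y\in Y.
\end{equation}
This holds if $\g=X\times Y\times\R$, as in \cite{Loe09}. It also holds under (unif) and (nice), which are (unifw) and \eqref{nicew} with constant $a$ and $b$.

\begin{Rmk}\label{example}
Every $G$-convex $\phi\in C^1(\mathring X)$ satisfies \eqref{Glob}. Indeed, at a local maximum of $w_y$ we have $P(x,y,\phi(x))=D\phi(x)$, and by ($G$-twist) this determines $y\in\h_{x,\phi(x)}$.

On the other hand, \eqref{nicew} does not imply \eqref{Glob}. Take $n=1$, $X=Y=[-1,1]$, $\ell=2|x|-xy-\frac14$, $\h=\{u>\ell\}$, $a=\ell+\frac18$, $b=\ell+1$, and
\[
H(x,y,u)=xy-u+5(1-y^2)\big(2x-xy-u-\tfrac14\big)_+^5 .
\]
Then $G=xy-v$ on $\g$, all slices are intervals, and \eqref{G3s} is void, so the conditions of Section \ref{conditions} hold. The function $\phi=|x|$ is $G$-convex, with supports $\pm x$. If $y\in\gsub{x}$, then $xy=|x|$, so $\phi=\ell+\frac14$ there and \eqref{nicew} holds. But $w_0(x)=-|x|$ near $0$, while $w_0(1)=5(3/4)^5-1>0$. This $\phi$ is not a solution, so the example refutes \cite[Proposition 2.9]{Jeo21} but not the regularity theorem.
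\end{Rmk}

\subsection{Weak solutions and the main result}
Let $\mu$ and $\nu$ be probability measures on $X$ and $Y$. A $G$-convex function $\phi$ is a \emph{weak Alexandrov solution} of \eqref{GJE} if $\mu(A)=\nu(\gsub{A})$ for all Borel sets $A\subset X$.

\begin{Thm}\label{main}
Assume the conditions of Section \ref{conditions}, and let $\nu\ge\lambda\Vol$ on $Y$ for some $\lambda>0$. Let $\phi$ be a weak Alexandrov solution that satisfies \eqref{nicew} and one of \eqref{Glob}, \eqref{Adm}.
\begin{enumerate}
\item If $\mu(B_r(x))\le C_\mu r^{n(1-1/p)}$ for all $x\in X$, $r>0$ and some $p\in(n,\infty]$, then $\phi\in C^{1,\sigma}_{loc}(\mathring X)$, where $\rho=1-\frac np$ and $\sigma=\frac{\rho}{4n-2+\rho}$.
\item If $\mu(B_r(x))\le f(r)r^{n-1}$ for all $x\in X$, $r>0$, where $f(r)\to0$ as $r\to0$, then $\phi\in C^1(\mathring X)$.
\end{enumerate}
\end{Thm}

The bound in (1) is the bound in (2) with $f(r)=C_\mu r^\rho$. From now on we use only $\rho$, and $p$ denotes a slope.

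\section{Proof of local H\"older regularity}

The theorem under \eqref{Glob} uses only Lemmas \ref{convex} and \ref{estimate}. Lemma \ref{loctoglob} shows that \eqref{Adm} implies \eqref{Glob}.

\subsection{Convexity from (G3s)}

\begin{Lem}\label{convex}
Let $S$ be a compact set of triples $(z,u,p)$ with $p\in\h^*_{z,u}$. There are $K,\alpha,r_0>0$ such that $F_p=e^{Kg_p}$ satisfies
\[
D^2_{pp}F_p(x)\ge\alpha|x-z|^2I\qquad\text{for }(z,u,p)\in S,\ |x-z|\le r_0 .
\]
\end{Lem}

\begin{proof}
Let $\xi,\eta$ be unit vectors. By \eqref{G3s}, $\langle\xi,\eta\rangle^2$ is bounded away from $0$ on the compact set where $D^2_{pp}\A[\xi,\xi,\eta,\eta]\le0$. Hence there are $K,\alpha>0$ such that on $S$
\begin{equation}\label{finsler}
Ke^{Ku}\big(D^2_{pp}\A[\xi,\xi,\eta,\eta]+2K\langle\xi,\eta\rangle^2\big)\ge4\alpha .
\end{equation}
At $x=z$ we have
\[
F_p=e^{Ku},\qquad D_xF_p=Ke^{Ku}p,\qquad D^2_{xx}F_p=Ke^{Ku}(\A+Kp\otimes p).
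\]
The first two expressions are affine in $p$. So $k(x)=D^2_{pp}F_p(x)[\eta,\eta]$ satisfies $k(z)=0$ and $Dk(z)=0$, and $D^2k(z)[\xi,\xi]$ is the left side of \eqref{finsler}. Since $D^2_{xx}D^2_{pp}F_p$ is continuous, $D^2k\ge2\alpha I$ on a ball $B_{r_0}(z)$ of uniform radius. Taylor's formula gives $k(x)\ge\alpha|x-z|^2$.
\end{proof}

\subsection{From local to global supports}

\begin{Lem}\label{loctoglob}
If $\phi$ is $G$-convex and satisfies \eqref{nicew} and \eqref{Adm}, then it satisfies \eqref{Glob}.
\end{Lem}

\begin{proof}
Fix $y$, and let $w=w_y$ and $v<\max w$. A \emph{$v$-segment} is a nonconstant curve $\gamma:[0,1]\to\g_{y,v}$ along which $Q(\gamma(t),y,v)$ is affine in $t$. By (hDomConv), two distinct points of $\g_{y,v}$ are joined by a $v$-segment, and it depends continuously on $v$.

\emph{Step 1. If $w\ge v$ on a $v$-segment, then $w>v$ at its inner points.}
Suppose $w(z)=v$, where $z=\gamma(t_0)$ and $0<t_0<1$. Take $(z,\phi(z))$ as base point. Let $p$ be the slope of $y$, so that $g_p=G(\cdot,y,v)$, and let $p'$ be the slope of a point of $\gsub{z}$. Then $p'\ne p$ because $v<\max w$, and $g_{p'}\le\phi\le g_p$ on $\gamma$. For $x=\gamma(t)$ with $t\neq t_0$ near $t_0$, Lemma \ref{convex} shows that $q\mapsto F_q(x)$ is strictly convex on $[p,p']$. Since $F_{p'}(x)\le F_p(x)$, we get
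\[
0>\langle D_pg_p(x),p'-p\rangle=-D_vG(x,y,v)\,\big\langle Q(x,y,v)-Q(z,y,v),\,E^{-1}(p'-p)\big\rangle .
\]
The equality is the chain rule, with $E=E(z,y,\phi(z))$ and $D_yH(z,y,\phi(z))=Q(z,y,v)$. The last bracket is a constant multiple of $t-t_0$, so it cannot be negative on both sides of $t_0$.

\emph{Step 2. If $w\ge v$ at the ends of a $v$-segment, then $w\ge v$ on all of it.}
By \eqref{Adm} and compactness, there is $\varepsilon>0$ such that $x\in\g_{y,v'}$ whenever $|v'-w(x)|\le\varepsilon$. Suppose the claim fails at level $v$. After shortening the segment, we may assume $w=v$ at its ends. For $v'\in[v-\varepsilon,v]$, let $m(v')$ be the minimum of $w-v'$ on the $v'$-segment with the same ends. Then $m$ is continuous and $m(v)<0$. By Step 1, $m(v')\ne0$ for $v'<v$. Hence $m(v-\varepsilon)<0$, and the claim fails at level $v-\varepsilon$. Repeating this, we find that it fails at a level below $\min w$, which is absurd.

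\emph{Step 3.} Suppose $w$ has a local maximum at $x_0$ with value $v<\max w$. Since $X$ is connected, $\{w>v\}$ has a relative boundary point $x_1$. Then $w(x_1)=v$ and $x_1\ne x_0$, and both points lie in $\g_{y,v}$ by \eqref{Adm}. By Steps 2 and 1, $w>v$ at the inner points of the $v$-segment from $x_0$ to $x_1$. This contradicts the local maximum at $x_0$.
\end{proof}

\subsection{The local estimate}

\begin{Lem}\label{estimate}
Let $\phi$ be a weak Alexandrov solution with \eqref{nicew} and \eqref{Glob}, and let $\nu\ge\lambda\Vol$ on $Y$. For each $\bar x\in\mathring X$ there are a ball $U$ centered at $\bar x$ and $C,r_0>0$ such that
\begin{equation}\label{key}
|y_1-y_0|\le C\,\frac{|z'-z|}{r^2}+C\left(\frac{\mu(B_r(z))}{r^{n-1}}\right)^{\frac1{2n-1}}
\end{equation}
for all $z,z'\in U$, $y_0\in\gsub{z}$, $y_1\in\gsub{z'}$ and $0<r\le r_0$.
\end{Lem}

\begin{proof}
Below, $c$ and $C$ are positive constants independent of $z,z',y_0,y_1,r$.

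\emph{Step 1. Localization.}
Let $N\subset\h_{\bar x,\phi(\bar x)}$ be a compact neighborhood of $\gsub{\bar x}$ in $Y$. The graph of $\partial_G\phi$ is compact and $\h$ is open. So there is a closed ball $U\subset\mathring X$ centered at $\bar x$, of diameter at most $1$, such that $\gsub{z}\subset N\subset\h_{z,\phi(z)}$ for $z\in U$. Let $W_z$ be the convex hull of $P(z,N,\phi(z))$. It lies in $\h^*_{z,\phi(z)}$ by (vDomConv). Since $N$ contains a ball, the inverse function theorem gives a ball $B\subset W_z$ of radius $c$.

The set $S=\{(z,\phi(z),p):z\in U,\ p\in W_z\}$ is compact by Carath\'eodory's theorem. Take $K,\alpha,r_0$ from Lemma \ref{convex}. Decrease $r_0$ so that $x\in\mathring X$ and $(x,y_p,\phi(x))\in\h$ whenever $(z,\phi(z),p)\in S$ and $|x-z|\le r_0$.

Fix $z\in U$ and take $(z,\phi(z))$ as base point. Since $F_p(z)$ does not depend on $p$,
\begin{equation}\label{lip}
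|F_p(x)-F_q(x)|\le C|p-q||x-z|\qquad\text{for }p,q\in W_z,\ x\in U\cup\overline{B_{r_0}(z)}.
\end{equation}
Put
\[
\Phi=e^{K\phi},\quad p_i=P(z,y_i,\phi(z)),\quad d=|p_1-p_0|,\quad\delta=|z'-z|.
\]
Then $p_i\in W_z$ and $|y_1-y_0|\le Cd$, so it suffices to bound $d$.

\emph{Step 2. Two almost supports at $z$.} We claim that
\begin{equation}\label{almost}
F_{p_0}\le\Phi\quad\text{and}\quad F_{p_1}\le\Phi+C\delta d\qquad\text{on }X .
\end{equation}
The first inequality holds because $y_0\in\gsub{z}$. For the second, note that $F_{p_1}=e^{KG(\cdot,y_1,v)}$ with $v=w_{y_1}(z)$. Let $v'=w_{y_1}(z')\ge v$. The function $\tilde F=e^{KG(\cdot,y_1,v')}$ touches $\Phi$ from below at $z'$. So by \eqref{lip},
\[
F_{p_1}(z')-\tilde F(z')\le F_{p_1}(z')-F_{p_0}(z')\le C\delta d .
\]
On compact sets, $-D_ve^{KG}$ lies between two positive constants. Hence $v'-v\le C\delta d$, and then $F_{p_1}\le\tilde F+C\delta d\le\Phi+C\delta d$ on $X$.

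\emph{Step 3. The tube.}
Let $M$ be a large constant. If $d\le M\delta/r^2$, there is nothing to prove. So assume $d>0$ and $M\delta\le dr^2$. Put $p_\theta=(1-\theta)p_0+\theta p_1$ and
\[
s=\frac{d^2r}{M},\qquad R=\big\{(1-s)p_\theta+sq:\ \theta\in[\tfrac14,\tfrac34],\ q\in B\big\}.
\]
Since $d$ and $r$ are bounded, $s\le\frac12$ for large $M$, and so $R\subset W_z$. The set $R$ is the sum of a segment of length at least $d/4$ and a ball of radius $cs$. Hence $\Vol(R)\ge c\,d\,s^{n-1}$.

Let $p=(1-s)p_\theta+sq\in R$ and $|x-z|=r$. By \eqref{lip}, Lemma \ref{convex} and \eqref{almost},
\begin{align*}
F_p(x)&\le F_{p_\theta}(x)+Csr\\
&\le(1-\theta)F_{p_0}(x)+\theta F_{p_1}(x)-\tfrac\alpha2\theta(1-\theta)d^2r^2+Csr\\
&\le\Phi(x)+C\delta d+Csr-\tfrac{3\alpha}{32}d^2r^2,
\end{align*}
where $C$ does not depend on $M$. Both $\delta d$ and $sr$ are at most $d^2r^2/M$. Fixing $M$ large, we obtain $g_p<\phi$ on $\partial B_r(z)$. Equivalently, $w_{y_p}<w_{y_p}(z)$ on $\partial B_r(z)$.

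So the maximum of $w_{y_p}$ over $\overline{B_r(z)}$ is attained at an interior point $x_p$. By the choice of $r_0$ and \eqref{Glob}, $y_p\in\gsub{x_p}$. Since $P$ is Lipschitz, it follows that
\begin{equation}\label{volume}
\mu(B_r(z))\ge\nu(\{y_p:p\in R\})\ge c\,\Vol(R)\ge c\,d^{2n-1}r^{n-1}.
\end{equation}
This proves \eqref{key}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{loctoglob} we may assume \eqref{Glob}. We work in a ball $U$ given by Lemma \ref{estimate}.

We first prove (2). Take $z'=z$ in \eqref{key} and let $r\to0$. This shows that $\gsub{z}$ is a single point $T(z)$. The map $T$ is continuous because its graph is compact. Let $\pi(z)=P(z,T(z),\phi(z))$. The support inequalities at $z$ and $z'$ and Taylor's formula give
\[
\langle\pi(z),z'-z\rangle-C|z'-z|^2\le\phi(z')-\phi(z)\le\langle\pi(z'),z'-z\rangle+C|z'-z|^2 .
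\]
Hence $\phi$ is $C^1$, with $D\phi=\pi$.

For (1), let $\delta=|z'-z|\in(0,1]$ and take $r=r_0\,\delta^{(2n-1)/(4n-2+\rho)}$ in \eqref{key}. Then
\[
|T(z')-T(z)|\le C\delta r^{-2}+Cr^{\rho/(2n-1)}\le C\delta^\sigma .
\]
Since $P$ and $\phi$ are Lipschitz, $D\phi=\pi$ belongs to $C^\sigma(U)$.
\end{proof}

\begin{Rmk}\label{sharper}
In part (1), the exponent $\sigma$ can be raised to $\rho/(2n-1)$. For $\rho=1$ this is the optimal exponent of \cite{Liu09}.

To prove this, let $\delta,d>0$ in the proof of Lemma \ref{estimate}, and define $r$ by $dr^2=M\delta$. If $r>r_0$, then $d\le C\delta$ and we are done. Otherwise Step 3 applies, with $sr=\delta d$. At $x_p$ we have $w_{y_p}(x_p)\ge w_{y_p}(z)$, that is, $\Phi\le F_p$. By \eqref{almost}, \eqref{lip} and convexity, at this point
\[
\max\{F_{p_0},F_{p_1}\}\le F_p+C\delta d\le(1-\theta)F_{p_0}+\theta F_{p_1}+C\delta d .
\]
Since $\theta\in[\frac14,\frac34]$, every $x_p$ lies in the slab
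\[
\Sigma=\{x\in B_r(z):|h(x)|\le C\delta\},\qquad h=(F_{p_1}-F_{p_0})/d .
\]
So \eqref{volume} holds with $\Sigma$ in place of $B_r(z)$.

Let $\omega=(p_1-p_0)/d$. Then $Dh(z)=K\Phi(z)\omega$ and $|D^2h|\le C$. If $r_0$ was chosen small enough, then $\langle Dh,\omega\rangle\ge c$ and $|Dh|\le C$ on $B_r(z)$. Hence $\Sigma$ meets each cylinder of radius $\delta$ parallel to $\omega$ in a set of diameter at most $C\delta$. Since $\delta\le Cr$, the ball $B_r(z)$ is covered by $C(r/\delta)^{n-1}$ such cylinders. Therefore
\[
c\,d^{2n-1}r^{n-1}\le\mu(\Sigma)\le C(r/\delta)^{n-1}\delta^{n-1+\rho},
\]
which gives $d\le C\delta^{\rho/(2n-1)}$.
\end{Rmk}

\begin{thebibliography}{MTW05}

\bibitem[GK17]{GK17} N. Guillen and J. Kitagawa, \emph{Pointwise estimates and regularity in geometric optics and other generated Jacobian equations}, Comm. Pure Appl. Math. \textbf{70} (2017), 1146--1220.

\bibitem[HW26]{HW26} Y. Hong and F. Wang, \emph{Boundary $C^{2,\gamma}$ regularity for optimal transport potentials under the A3s MTW condition}, arXiv:2611.24027.

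\bibitem[Jeo21]{Jeo21} S. Jeong, \emph{Local H\"older regularity of solutions to generated Jacobian equations}, Pure Appl. Anal. \textbf{3} (2021), 163--188. All statements and numbers cited here refer to the preprint arXiv:2004.12004.

\bibitem[KM10]{KM10} Y.-H. Kim and R. J. McCann, \emph{Continuity, curvature, and the general covariance of optimal transportation}, J. Eur. Math. Soc. \textbf{12} (2010), 1009--1040.

\bibitem[Liu09]{Liu09} J. Liu, \emph{H\"older regularity of optimal mappings in optimal transportation}, Calc. Var. Partial Differential Equations \textbf{34} (2009), 435--451.

\bibitem[Loe09]{Loe09} G. Loeper, \emph{On the regularity of solutions of optimal transportation problems}, Acta Math. \textbf{202} (2009), 241--283.

\bibitem[LT25]{LT25} G. Loeper and N. S. Trudinger, \emph{On the convexity theory of generating functions}, Adv. Nonlinear Stud. (2025), arXiv:2109.04585.

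\bibitem[MTW05]{MTW05} X.-N. Ma, N. S. Trudinger and X.-J. Wang, \emph{Regularity of potential functions of the optimal transportation problem}, Arch. Ration. Mech. Anal. \textbf{177} (2005), 151--183.

\bibitem[Ran22]{Ran22} C. Rankin, \emph{First and second derivative H\"older estimates for generated Jacobian equations}, arXiv:2204.07917.

\bibitem[Tru14]{Tru14} N. S. Trudinger, \emph{On the local theory of prescribed Jacobian equations}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 1663--1681.

\bibitem[Tru21]{Tru21} N. S. Trudinger, \emph{On the local theory of prescribed Jacobian equations revisited}, Math. Eng. \textbf{3} (2021).

\bibitem[TW09]{TW09} N. S. Trudinger and X.-J. Wang, \emph{On strict convexity and continuous differentiability of potential functions in optimal transportation}, Arch. Ration. Mech. Anal. \textbf{192} (2009), 403--418.

\end{thebibliography}

\end{document}
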